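\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\e}{\epsilon}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large\bf The Energy of Rindler Microstates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Czech, Karczmarek, Nogueira and Van Raamsdonk argued that the microstates of a Rindler wedge of AdS resemble pure AdS until they end in a singularity at the horizon. We bound the strength of this singularity in general conformal field theories, and determine it for AdS$_3$. Take two caps on a sphere $S^d$ of radius $R$, separated by an equatorial band of width $2\e$. We prove that a state which is unentangled between the caps and agrees with the vacuum on one of them has energy at least $\kappa R^{d-1}/\e^d$. A power-law divergence persists with no condition on the individual caps. For $d=1$, assuming Haag duality for two intervals, a pure state in which the caps are independent and thermal costs more than dimensional analysis predicts. The threshold energy is $(c/6\pi\e)\ln^2(R/\e)$, and the coefficient is sharp.
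\end{abstract}

\section{Introduction and summary}

The vacuum of a CFT on $S^d$ can be written as an entangled state of two CFTs on hyperbolic space, one for each hemisphere. Each of these is in a thermal state \cite{CHM}, which for a holographic theory describes a Rindler wedge of AdS. The authors of \cite{CKNV} asked what the pure states in this ensemble describe. They argued that such a microstate can reproduce the thermal state exactly on a region slightly smaller than the hemisphere, but that it must be singular at the edge, because it lacks entanglement with the other side. They showed that the stress-energy diverges for product states of a free scalar in $1+1$ dimensions, and for thermal states at the wrong temperature in any CFT. The extension to all product states was left as an expectation.

Exact product states of two touching regions do not belong to the Hilbert space of a continuum theory, as noted in \cite{CKNV}. To measure how singular they are, we remove a band of width $2\e$ around the equator, leaving caps $A_\e$ and $B_\e$. We impose conditions on the caps only, and ask for the least energy $E$ above the vacuum that is compatible with them. In a holographic theory this is the least mass of the dual spacetime.

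Essentially this problem was posed in Section 2.2.1 of \cite{BBPSV}. There it is asked what the lowest energy of a ``split state'' is, and how such a state is distributed in energy. The estimate $E\sim{\rm Area}/\e^d$ is proposed on dimensional grounds. We obtain three results, whose precise hypotheses are given in Section~\ref{setup}.

First, every state that is unentangled between the caps, pure or mixed, satisfies
\be\label{res1}
E\ \ge\ \frac{\kappa}{\e}\quad(d=1),\qquad\qquad
E\ \ge\ \kappa\,\frac{R^{d-2}}{\e^{d-1}}\quad(d\ge2)
\ee
for small $\e$, where $\kappa>0$ depends only on the theory. This establishes the expectation of \cite{CKNV}, with a rate, for interacting theories in every dimension.

Second, suppose that the state also agrees with the vacuum on the cap $A_\delta$, for some $\e\le\delta\le R/20$. Then
\be\label{res2}
E\ \ge\ \kappa\,\frac{R^{d-1}}{\delta\,\e^{d-1}}\;.
\ee
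For $\delta=\e$ this is the area law of \cite{BBPSV}, proved as a lower bound. We derive (\ref{res1}) and (\ref{res2}) in Section~\ref{anyd}.

Third, we show in Section~\ref{ads3} that the dimensional estimate is false for pure states in $d=1$. The pure states in which the two caps are independent and thermal have a sharp energy threshold as $\e\to0$,
\be\label{res3}
E_\e=\frac{c}{6\pi\e}\,\ln^2\frac R\e\;.
\ee
In every such state, the probability of finding less than a fixed fraction of $E_\e$ tends to zero. Conversely, we construct such states whose energy distribution concentrates at $E_\e$. If we only ask for fidelity $p\in(0,1)$ with the independent thermal state of the caps, the least mean energy is $(p+o(1))E_\e$.

All of the derivations take place in the field theory, and none uses large $N$ or a gravity dual. In Section~\ref{comments} we comment on the bulk interpretation and on what remains unproved.

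\section{A regulated description of unentangled wedges}\label{setup}

We set $R=1$. The caps $A_\e$ and $B_\e$ consist of the points of latitude below $-\e$ and above $\e$. In the hyperbolic frame, each is a large ball in its copy of $H^d$. Throughout, $\e$ is small, and $C$ and the constants in $O(\cdot)$ are independent of $\e$ and of the state.

\subsection{Theories and states}

We assume the usual properties of a CFT. Each ball $A$ has a von Neumann algebra $\A(A)$ of bosonic observables, associated with its domain of dependence. Spacelike separated algebras commute. The conformal group acts unitarily and covariantly, and the Hamiltonian $H$ on the sphere is non-negative. The vacuum $\Omega$ is unique, has $H\Omega=0$, and is cyclic and separating for each $\A(A)$ (the Reeh--Schlieder property). It is not the only state. We write $\omega$ for vacuum expectation values.

We will use two standard consequences. The modular flow of $\omega$ on $\A(A)$ is the nontrivial conformal flow preserving the domain of dependence of $A$ \cite{HL,BGL}, so $\omega$ is not a trace on $\A(A)$. Also, a bounded local operator that is shrunk to a point by dilations converges weakly to its vacuum expectation value \cite{Roberts}.

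A state is a density matrix on the Hilbert space of the CFT, and $E=\ev H$. We call it \emph{unentangled} if its expectation values $\ev{ab}$, for $a\in\A(A_\e)$ and $b\in\A(B_\e)$, are those of a mixture of product states, or a limit of such mixtures. We call a unit vector $\psi$ a \emph{microstate} if
\be\label{micro}
\ev{\psi|ab|\psi}=\omega(a)\,\omega(b)\qquad\text{for all } a\in\A(A_\e),\ b\in\A(B_\e)\;.
\ee
This keeps the three properties of the states considered in \cite{CKNV}: they are pure, the two sides are uncorrelated, and each side is exactly thermal away from the edge. Nothing is required in the band. In algebraic field theory these are known as split vectors \cite{DL}.

\subsection{Two-dimensional theories}\label{twod}

For $d=1$ we take $B_\e=(\e,\pi-\e)$ and $A_\e=-B_\e$, and we assume Virasoro symmetry with $c_L=c_R=c>0$. Let $T(h)$ and $\bar T(h)$ be the chiral stress tensors smeared with a smooth function $h(\theta)$. They have zero vacuum expectation value, and $T(1)=L_0$. The smeared energy density is $\E(h)=T(h)+\bar T(h)$, so that $\E(1)=H$. For real $h$, bounded functions of these operators belong to the algebra of any interval containing the support of $h$.

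A diffeomorphism $f$ of the circle, acting on both chiralities, is implemented by a unitary $U_f$. Its action on the algebra of an interval depends only on $f$ in that interval. We have (see e.g.\ \cite{FH})
\be\label{transf}
U_f^\dagger\,\E(v)\,U_f=\E(w)+\frac{c}{12\pi}\int w\,S_f\,d\theta\;,\qquad w=\frac{v\circ f}{f'}\;,
\ee
where $S_f=\phi''-\frac12\phi'^2+\frac12(f'^2-1)$ and $\phi=\ln f'$. The quantum energy inequality \cite{Flanagan,FH} states that for $h\ge0$,
\be\label{qei}
T(h)\ \ge\ -\frac{c}{48\pi}\int\frac{h'^2}{h}\,d\theta\;,
\ee
and likewise for $\bar T$.

For Section~\ref{ads3} only, we make three further assumptions. The spectrum of $H$ is discrete. The split property holds, so the algebras of two separated intervals, which are factors, generate their tensor product. Finally, Haag duality holds for two intervals: if $I_1,I_2$ are the gaps between the caps, then
\be\label{duality}
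\big(\A(A_\e)\vee\A(B_\e)\big)'=\A(I_1)\vee\A(I_2)\;.
\ee
This is the algebraic counterpart of modular invariance \cite{KLM,BCKLM}.

\section{The cost of disentangling in any dimension}\label{anyd}

In this section we prove (\ref{res1}) and (\ref{res2}). We construct a local observable that distinguishes the vacuum from every unentangled state, and place a copy of it at each point of the equator. We then show that spatial variation in its expectation value costs energy. We may assume that $E<\infty$.

\subsection{An observable that detects the missing entanglement}

Map a Poincar\'e patch to Minkowski space, with the origin on the equator. The sine of the latitude at $t=0$ is $2x^1/(1+|x|^2)$. Within the unit ball, the regions $x^1<-\e$ and $x^1>\e$ therefore lie in $A_\e$ and $B_\e$. We write $x=(x^1,y)$.

For operators $a$ and $b$ on opposite sides, define
\be\label{W}
W=a^\dagger a+bb^\dagger+a^\dagger b+b^\dagger a\;.
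\ee
In a product state, $\ev W\ge|\ev a+\ev b|^2\ge0$. By linearity, $\ev W\ge0$ in every unentangled state. In the vacuum,
\be\label{Wvac}
\omega(W)=\|(a+b)\Omega\|^2-\big(\|b\,\Omega\|^2-\|b^\dagger\Omega\|^2\big)\;.
\ee
Since $\omega$ is not a trace, we can choose a bounded $b$ in the ball of radius $1/2$ about $(2,0)$ that makes the bracket positive. By the Reeh--Schlieder property, we can choose a bounded $a$ in the ball of radius $1/2$ about $(-2,0)$ with $a\Omega$ as close to $-b\Omega$ as we wish. Then $\omega(W)<0$.

This inequality survives if we average $a$ and $b$, with a smooth weight, over conformal transformations close enough to the identity. We do so, keeping them in balls of radius $3/4$. The operator
\be
Y=\frac{W-\omega(W)}{|\omega(W)|}
\ee
then has bounded commutators with all conformal generators. Both $Y$ and these commutators are localized in $|x|<3$.

Let $Y(x,s)$ be $Y$ dilated by a factor $s\le1$ and translated to $x$, and put $F(x,s)=\ev{Y(x,s)}$. In the vacuum $F=0$. In any unentangled state,
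\be\label{equator}
F\big((0,y),\e\big)\ \ge\ 1\qquad\text{for }|y|\le\tfrac12\;.
\ee

\subsection{Gradients of expectation values cost energy}

We claim that in every state, and for all $0<s\le1$,
\be\label{grad}
\int_{|x|\le1}d^dx\,\Big(|\nabla F(x,s)|^2+|s\,\partial_sF(x,s)|^2\Big)\ \le\ C\,E\,s^{d-1}\;.
\ee

In terms of the Minkowski generators, $H=\frac12(P_0+K_0)$ with $P_0,K_0\ge0$. Let $G$ be one of $P_0\pm P_i$ or $H\pm D$, where $D$ generates dilations. The first kind is non-negative by the spectrum condition. The second kind is non-negative because it is conjugate to $P_0$ in the $sl(2,\mathbb R)$ spanned by $P_0,K_0,D$. Adding opposite signs shows that $0\le G\le4H$ in all cases.

For a real continuous function $h$ on the unit ball, let $X=\int d^dx\,h(x)Y(x,s)$. Undoing the translation and the dilation turns $G$ into a combination of generators with coefficients $O(1/s)$. Hence $\|[G,Y(x,s)]\|\le C/s$. This commutator commutes with $Y(x',s)$ when $|x-x'|>6s$, so
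\be
\|[X,[X,G]]\|\ \le\ \frac Cs\int_{|x-x'|\le6s}|h(x)h(x')|\ \le\ C s^{d-1}\|h\|_2^2\;.
\ee
The function $\ev{e^{i\lambda X}Ge^{-i\lambda X}}$ is non-negative for all real $\lambda$.\footnote{Since $[G,X]$ is bounded, $e^{i\lambda X}$ preserves the domain of $G$ and changes $G$ by a bounded operator. Finite mean energy is therefore enough for this step.} Taylor's theorem gives
\be
0\ \le\ 4E+\lambda\ev{i[X,G]}+C\lambda^2s^{d-1}\|h\|_2^2\;.
\ee
Minimizing over $\lambda$, we find $\ev{i[G,X]}^2\le CEs^{d-1}\|h\|_2^2$. As $h$ is arbitrary,
\be
\int_{|x|\le1}d^dx\,\ev{i[G,Y(x,s)]}^2\ \le\ CEs^{d-1}\;.
\ee
Taking differences, the same bound holds with $G$ replaced by $P_i$ or $D$. Up to sign, these commutators give $\partial_iF$ and $(x\cdot\nabla+s\partial_s)F$. This proves (\ref{grad}).

\subsubsection*{States that look like AdS in one wedge obey an area law}

Suppose that an unentangled state agrees with $\omega$ on $A_\delta$, with $\e\le\delta\le1/20$. For $|y|\le1/2$ and $x^1=-\delta-3\e$, the operator $Y(x,\e)$ lies in $\A(A_\delta)$, so $F=0$ there. By (\ref{equator}), $F$ changes by at least $1$ along a segment of length at most $4\delta$. The Cauchy--Schwarz inequality gives $\int dx^1(\partial_1F)^2\ge1/(4\delta)$ on each segment. Integrating over $y$ and using (\ref{grad}), we obtain $CE\e^{d-1}\ge1/\delta$, which is (\ref{res2}).

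The conditions need not hold exactly. Suppose that the state of the two caps is within norm distance $1/(4\|Y\|)$ of one that satisfies them. Then $F$ still changes by at least $1/2$, and (\ref{res2}) holds with $\kappa/4$.

\subsubsection*{All unentangled states are singular}

Now let $d\ge2$ and drop the condition on $A_\delta$. We compare with the vacuum at short distances instead. By weak convergence under dilations, $F(x,s)\to0$ as $s\to0$. Using the $L^2$ norm on the unit ball and the second term of (\ref{grad}),
\be
\|F(\cdot,\e)\|_2\ \le\ \int_0^\e\frac{ds}{s}\,\|s\partial_sF(\cdot,s)\|_2\ \le\ C\sqrt E\;\e^{(d-1)/2}\;.
\ee
Any smooth function on $[-\frac12,\frac12]$ obeys $g(0)^2\le2\int(g^2+g'^2)$. Apply this in $x^1$ and integrate over $|y|\le1/2$. The left side is bounded below by (\ref{equator}), and the right side is at most $CE\e^{d-1}$. This proves (\ref{res1}) for $d\ge2$.

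\subsection{Unentangled states in two dimensions}

For $d=1$ the integral over $s$ diverges. We therefore build $W$ from the stress tensor, which we can control directly. Let $\Pi_\Lambda$ project on $L_0\le\Lambda$, with $\Lambda\ge1$. We first show that
\be\label{low}
\|\Pi_\Lambda T(h)\Pi_\Lambda\|\ \le\ C\Lambda^2\|h\|_1\;.
\ee
Let $V_\Lambda$ be the convolution kernel of a smooth frequency cutoff, equal to $1$ for $|n|\le\Lambda$ and to $0$ for $|n|\ge2\Lambda$. Then $\|V_\Lambda\|_1\le C$, $|V_\Lambda|\le C_0\Lambda$ and $\int V_\Lambda'^2\le C\Lambda^3$. Applying (\ref{qei}) to $2C_0\Lambda\pm V_\Lambda$ gives $\pm T(V_\Lambda)\le2C_0\Lambda L_0+C\Lambda^2$, and the same holds for rotations of $V_\Lambda$. Between the projectors we may replace $h$ by $V_\Lambda*h$, so (\ref{low}) follows.

For a fixed compactly supported test function $g$ on the line, put $g_\e(\theta)=\e\,g(\theta/\e)$. Take $\Lambda\le1/\e$. Split $g_\e$ into dyadic pieces, $j=0,1,\dots$, with frequencies at most $2^{j+1}/\e$. By smoothness, their $L^1$ norms are at most $C_m\e^22^{-mj}$ for every $m$. The $j$th piece raises $L_0$ by at most $2^{j+1}/\e$. Applying (\ref{low}) to each factor and summing, we find
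\be\label{moments}
\|T(g_\e)\Pi_\Lambda\|\le C\;,\qquad\|T(g_\e)^2\Pi_\Lambda\|\le C\;.
\ee

Next write $g_\e=V_\Lambda*g_\e+g_\uparrow+g_\downarrow$, where the last two terms contain the modes that raise and lower $L_0$ by more than $\Lambda$. Then $T(g_\downarrow)\Pi_\Lambda=0$ and $\Pi_\Lambda T(g_\uparrow)=0$. For a second test function $h$,
\be
\Pi_\Lambda T(h_\e)T(g_\e)\Pi_\Lambda
=\Pi_\Lambda[T(h_\e),T(g_\uparrow)]\Pi_\Lambda+\Pi_\Lambda T(h_\e)T(V_\Lambda*g_\e)\Pi_\Lambda\;.
\ee
The last term is $O(\e^2\Lambda^2)$ by (\ref{low}) and (\ref{moments}). The commutator is a number plus a multiple of $T(h_\e g_\uparrow'-h_\e'g_\uparrow)$. By Cauchy--Schwarz, this test function has $L^1$ norm $O(\e^2)$. Thus the whole expression is a multiple of $\Pi_\Lambda$ up to $O(\e^2\Lambda^2)$. Evaluating it in the vacuum identifies the multiple:
\be\label{twopt}
\Pi_\Lambda T(h_\e)T(g_\e)\Pi_\Lambda=\omega\big(T(h_\e)T(g_\e)\big)\,\Pi_\Lambda+O(\e^2\Lambda^2)\;.
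\ee

As $\e\to0$, the norm $\|T(g_\e)\Omega\|^2$ converges to a positive multiple of $\int_0^\infty q^3|\hat g(q)|^2dq$. Choose a complex $g$ supported in $(1,3)$ for which this integral is larger than it is for $\bar g$. Test functions supported in $(-3,-1)$ are dense in this norm, because a positive-frequency distribution that vanishes on an interval is zero. Choose such an $h$ close to $-g$. With $a=T(h_\e)$ and $b=T(g_\e)$, equation (\ref{Wvac}) gives $\omega(W)\le-2\nu$ for some $\nu>0$ and all small $\e$.

To get a bounded operator $W_\alpha$, replace each Hermitian part $Z$ of $a$ and $b$ by $\sin(\alpha Z)/\alpha$. By (\ref{moments}), this changes $Z\Pi_\Lambda$ by $O(\alpha)$. By (\ref{twopt}), we can fix $\alpha$ and $\e\Lambda$ at small values, independent of $\e$, such that $\Pi_\Lambda W_\alpha\Pi_\Lambda\le-\nu\Pi_\Lambda$. In an unentangled state with $r=\ev{1-\Pi_\Lambda}$, we then have
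\be
0\ \le\ \ev{W_\alpha}\ \le\ -\nu(1-r)+3\|W_\alpha\|\sqrt r\;,\qquad\|W_\alpha\|\le16/\alpha^2\;.
\ee
So $r$ is bounded away from zero, and $E\ge r\Lambda\ge\kappa/\e$. This completes the proof of (\ref{res1}).

\subsubsection*{Connections to previous work}

The operator (\ref{W}) is an entanglement witness of a type familiar in quantum optics \cite{Duan}. That the Reeh--Schlieder property provides witnesses for separated regions was shown in \cite{VW}. Placing scaled copies of one configuration along a thin corridor is the method used in \cite{HS} to bound the entanglement of the vacuum. Equation (\ref{grad}) comes from a standard double-commutator argument, and is close in spirit to Buchholz's bounds on spatial integrals of local operators \cite{Buchholz}. Here it serves to convert the missing entanglement into energy.

On a lattice, an energy cost of order the area was found in \cite{Beny}, with the lattice spacing in place of $\e$. In the continuum, divergences have been exhibited for particular families of disentangled states \cite{Parentani,CKNV,EM}. The bounds above apply to every way of filling in the band.

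\section{The lightest microstates of AdS$_3$}\label{ads3}

We now take $d=1$, with all the assumptions of Section~\ref{twod}. Let $\ell=\ln(1/\e)$, so that $E_\e=c\ell^2/(6\pi\e)$. We will prove the following statements as $\e\to0$.
\begin{itemize}
\item[(a)] Every microstate has $\ev H\ge\dfrac{c}{6\pi\e}\,(\ell+\ln\ell-C)^2$.
\item[(b)] For each $\eta\in(0,1)$, the probability that $H\le(1-\eta)E_\e$ tends to zero, uniformly over all microstates.
\item[(c)] There are microstates $\psi_\e$ in which $H/E_\e$ converges to $1$ in probability.
\item[(d)] Fix $0<p<1$. Among unit vectors $\Psi$ with $\sup_\psi|\ev{\psi|\Psi}|^2\ge p$, where $\psi$ runs over microstates, the infimum of $\ev H$ is $(p+o(1))E_\e$.
\end{itemize}
Let $\M_\e=\A(A_\e)\vee\A(B_\e)$, and let $\sigma_\e$ be the product state (\ref{micro}) on it. By Uhlmann's theorem \cite{Uhlmann}, the supremum in (d) is the fidelity between $\sigma_\e$ and the state of the caps in $\Psi$.

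A heuristic count explains the answer. Two independent caps have entropy of about $\frac{2c}3\ell$, which in a pure state must be matched by the gaps. A thermal gas in a total length $4\e$ has this entropy at temperature $\ell/(2\pi\e)$, and its energy is then $E_\e$. The proof does not use this count. It maps every $\e$ to one fixed geometry and tracks the Schwarzian term.

\subsection{Mapping to a fixed geometry}

The function
\be
\mu_\e(\theta)=\frac{\sin\e-|\sin\theta|}{\cos\e}
\ee
is positive in the gaps and negative on the caps. The vacuum modular Hamiltonian of each cap is $-2\pi\int\mu_\e T_{00}$, integrated over that cap. Fix a smooth non-decreasing function $\chi$ with $\chi(u)=u$ for $u\le\frac12$ and $\chi(u)=1$ for $u\ge2$. For $k\ge3/\e$, define the smooth vector field
\be\label{wdef}
w=\frac1k\,\chi(k\mu_\e)\;.
\ee
It equals $\mu_\e$ near the caps and $1/k$ in the middle of the gaps. Our fixed geometry has $\e=\pi/4$. We denote its algebra and product state by $\M$ and $\sigma$, and we write $v$ for its vector field (\ref{wdef}) with $k=4$.

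In the appendix we find, for each small $\e$, a value of $k$ with
\be\label{kval}
k\e=\ell+\ln\ell+O(1)
\ee
and a diffeomorphism $f$ with $w=v\circ f/f'$. Near each cap, $f$ is a M\"obius map onto the corresponding cap of the fixed geometry. We also show there that
\be\label{anom}
\int wS_f\,d\theta=-2k\e+O(1)\;,\qquad\int S_f\,d\theta=-2k^2\e+O(k)\;,
\ee
and that the Fourier coefficients of $h=f'\circ f^{-1}$ obey
\be\label{hnorm}
\sum_n(1+|n|^3)\,|\hat h_n|^2=O(k^2\ell)\;.
\ee

The vacuum on each cap is M\"obius invariant, and a product state allows a different M\"obius map on each cap. Thus $U_f$ takes $\M_\e$ to $\M$ and $\sigma_\e$ to $\sigma$. We abbreviate
\be
E_*=\frac{c}{6\pi}k^2\e=(1+o(1))\,E_\e\;.
\ee

\subsection{A lower bound on the mean energy}

It is useful to treat more than microstates. For $\lambda\ge1$, call a unit vector $\psi$ \emph{$\lambda$-dominated} if $\|x\psi\|^2\le\lambda\,\sigma_\e(x^\dagger x)$ for all $x\in\M_\e$. Microstates have $\lambda=1$.

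\subsubsection*{An inequality in the fixed geometry}

We first show that every $\lambda$-dominated vector $\zeta$ of finite energy in the fixed geometry satisfies
\be\label{key}
2\pi\ev{\zeta|\E(v)|\zeta}\ \ge\ -\ln\lambda-C\;.
\ee
This is the step that uses purity and the duality (\ref{duality}).

On a gap $I_j$, the field $v$ is positive, and it is a M\"obius field with slope $\pm1$ near each endpoint. The field $\tilde\mu$ that generates the vacuum modular flow of $I_j$ has the same properties. Solving $g'=\tilde\mu\circ g/v$ gives a diffeomorphism $g$ of $I_j$. Near each endpoint both fields can be linearized by M\"obius maps, so $g$ is M\"obius there, and it extends to the circle. Let $\tau_j$ be the state of $\A(I_j)$ in the vector $U_g^\dagger\Omega$. By (\ref{transf}), its modular flow is generated by $2\pi\E(v)$.

By (\ref{duality}) and the split property, $\tau=\tau_1\otimes\tau_2$ is a faithful normal state on $\M'$. Let $\Delta=d\tau/d\sigma$ be Connes' spatial derivative \cite{Connes}, which in terms of density matrices would be $\tau\otimes\sigma^{-1}$. We need two of its properties.

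First, $\Delta^{it}$ implements the modular flow of $\tau$ on $\M'$ and the reversed modular flow of $\sigma$ on $\M$. The unitary $e^{-2\pi it\E(v)}$ does the same, because $v=\mu_{\pi/4}$ on the caps. Since $\M$ is a factor, the two unitary groups differ only by a phase:\footnote{It is enough that $\A(I_1)\vee\A(I_2)\subset\M'$ be an irreducible inclusion of finite index. One then composes $\tau$ with the conditional expectation, as in \cite{KL,Xu}, and the argument is unchanged.}
\be\label{spatial}
-\ln\Delta=2\pi\,\E(v)+\text{constant}\;.
\ee

Second, let $\xi$ be the GNS vector of $\sigma$, and define $J$ by $Jx\xi=x\zeta$ for $x\in\M$. Domination means that $\|J\|^2\le\lambda$. Then $JJ^\dagger\in\M'$, and the defining property of $\Delta$ gives
\be
\|\Delta^{1/2}\zeta\|^2=\tau(JJ^\dagger)\le\lambda\;.
\ee
Jensen's inequality yields $\ev{\zeta|\ln\Delta|\zeta}\le\ln\lambda$. With (\ref{spatial}), this is (\ref{key}).\footnote{The linear energy bound $\E(v)^2\le C(H+1)^2$ \cite{GW} implies $|\E(v)|\le C(H+1)$, so the expectation value converges absolutely. Also, $U_f$ preserves the set of vectors of finite energy.}

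\subsubsection*{Transferring the inequality to a narrow gap}

Let $\psi$ be $\lambda$-dominated for the gap $\e$, with finite energy. Apply (\ref{key}) to $\zeta=U_f\psi$, and use (\ref{transf}) and (\ref{anom}). This gives
\be\label{wlower}
\ev{\E(w)}\ \ge\ \frac{c}{6\pi}k\e-\frac{\ln\lambda}{2\pi}-C\;.
\ee

To compare $\E(w)$ with $H$, fix a smooth non-decreasing $\tilde\chi$ that equals $\chi$ for $u\ge-\frac12$ and $-1$ for $u\le-2$. Write
\be
w=w_0+w_A+w_B\;,\qquad w_0=\frac1k\,\tilde\chi(k\mu_\e)\;,
\ee
where $w_A$ and $w_B$ are supported inside the two caps.

For the first term we apply (\ref{qei}) to $1/k-w_0\ge0$. The ratio $\tilde\chi'^2/(1-\tilde\chi)$ is bounded, since $1-\tilde\chi$ is non-negative and has bounded second derivative. The integrand in (\ref{qei}) is therefore $O(k)$, and it is supported on a set of length $O(1/k)$. Hence
\be\label{w0}
\E(w_0)\ \le\ H/k+C\;.
\ee

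For the other terms, $\|w_B''\|_1=O(1)$ and $\|w_B'''\|_1=O(k)$. The $n$th Fourier coefficient of $w_B$ is thus at most $C\min(n^{-2},k|n|^{-3})$. Domination and the Virasoro algebra give
\be\label{wB}
\ev{\E(w_B)}^2\le\lambda\,\|\E(w_B)\Omega\|^2\le C\lambda\sum_{n\ge2}n^3\min(n^{-4},k^2n^{-6})\le C\lambda\ell\;,
\ee
and similarly for $w_A$. Combining (\ref{wlower}), (\ref{w0}) and (\ref{wB}), every $\lambda$-dominated vector satisfies
\be\label{mean}
\ev H\ \ge\ E_*-Ck\sqrt{\lambda\ell}\;.
\ee
In a microstate, $\ev{\E(w_A)}$ and $\ev{\E(w_B)}$ vanish exactly, so $\ev H\ge E_*-Ck$. With (\ref{kval}), this proves (a).

\subsection{The distribution of energy}

\subsubsection*{Microstates have almost no weight below the threshold}

A large mean energy could come from a rare component of very high energy. We exclude this by filtering the state. Let $g(z)=\int dt\,\hat g(t)e^{itz}$, where $\hat g$ is smooth and supported in $|t|\le t_0$. For a microstate $\psi$, consider
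\be
\psi_g=g(H/E_\e)\,\psi=\int dt\,\hat g(t)\,e^{itH/E_\e}\psi\;.
\ee
By causality, each vector in the integrand is a microstate for the wider gap $\e'=\e+t_0/E_\e=(1+o(1))\e$. The triangle inequality gives
\be
\|x\psi_g\|\le\|\hat g\|_1\,\sigma_{\e'}(x^\dagger x)^{1/2}\qquad\text{for }x\in\M_{\e'}\;.
\ee
If $\psi_g\ne0$, its normalization is thus $\lambda$-dominated with $\lambda=\|\hat g\|_1^2/\|\psi_g\|^2$. Multiply (\ref{mean}) for the gap $\e'$ by $\|\psi_g\|^2/E_\e$. Since $\|\psi_g\|\le\|\hat g\|_1$ and $k\sqrt\ell/E_\e\to0$, we obtain
\be\label{filter}
\ev{\psi|\,(z-1)|g(z)|^2\,|\psi}\ \ge\ -o(1)\;,\qquad z=H/E_\e\;,
\ee
uniformly in $\psi$.

The functions $g$ that we have allowed are dense in Schwartz space. Convergence there implies uniform convergence of $(z-1)|g|^2$, so (\ref{filter}) holds for every fixed Schwartz function. Choose $g=1$ on $[0,1-\eta]$ and $g=0$ for $z\ge1$. The left side is then at most $-\eta$ times the probability that $z\le1-\eta$. This proves (b).

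\subsubsection*{The threshold is attained}

Since $\Omega$ is cyclic and separating for $\M$, the normal state $\sigma$ is represented by a unit vector $\xi$ in the Hilbert space of the CFT. Then $\psi_\e=U_f^\dagger\xi$ is a microstate for the gap $\e$. Equation (\ref{transf}) with $v$ replaced by $h$, together with (\ref{anom}), gives
\be\label{conj}
U_fHU_f^\dagger=\E(h)+E_*+O(k)\;,
\ee
where the error is a number.

Let $\xi'$ be a finite combination of joint eigenvectors of $L_0$ and $\bar L_0$. Acting on one eigenvector, different $L_n$ give orthogonal vectors, with squared norms $O(1+|n|^3)$ by the Virasoro algebra. Equation (\ref{hnorm}) therefore implies $\|\E(h)\xi'\|\le C_{\xi'}k\sqrt\ell$. If $\Pi$ projects on $|H-E_*|>\eta E_\e$, Chebyshev's inequality gives
\be
\|\Pi\,\psi_\e\|\ \le\ \|\xi-\xi'\|+\frac{C_{\xi'}}{\eta\sqrt\ell}\;.
\ee
Letting $\e\to0$ and then $\xi'\to\xi$ proves (c).\footnote{If $\xi$ can be chosen with finite mean energy, then (a) is also sharp up to the value of $C$. Indeed $h$ and $h'$ are $O(k)$, so (\ref{qei}) gives $\E(h)\le Ck(H+1)$, and (\ref{conj}) gives $\ev H\le E_*+Ck$. We have not shown that such a $\xi$ exists, and (a)--(d) do not depend on it.}

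\subsubsection*{Approximate microstates cost a proportional amount}

Suppose that $\Psi$ is as in (d), and let $\Pi$ now project on $H>(1-\eta)E_\e$. For any microstate $\psi$,
\be
|\ev{\psi|\Psi}|\ \le\ \|\Pi\Psi\|+\|(1-\Pi)\psi\|\;.
\ee
By (b), $\|\Pi\Psi\|^2\ge p-o(1)$. Hence $\ev H\ge(p-o(1))(1-\eta)E_\e$.

Conversely, let $\tilde\psi$ be the normalized projection of $\psi_\e$ on $|H/E_\e-1|\le\eta$. For $p<p'<1$, take
\be
\Psi=\sqrt{p'}\,\tilde\psi+\sqrt{1-p'}\,\Omega\;.
\ee
By (c), $|\ev{\psi_\e|\Psi}|^2\to p'$, and the mean energy is at most $p'(1+\eta)E_\e$. Letting $\eta\to0$ and $p'\to p$ proves (d).

\subsubsection*{Connections to previous work}

Product states on two intervals with geometric modular flow, and identities of the form (\ref{spatial}), are due to \cite{KL,LMR}. Xu has recently used them to determine the divergence of the vacuum mutual information in completely rational nets \cite{Xu}. Our use differs in the choice of vector field. It makes the product state exactly $\sigma$, and it makes (\ref{spatial}) comparable to the Hamiltonian.

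That storing an entropy $S$ in a length $\e$ should cost an energy of order $S^2/c\e$ is familiar from moving mirror models of evaporation \cite{CW}. Sharp bounds of this form for a prescribed entropy profile, assuming a strengthened quantum null energy condition, were obtained in \cite{KD}. Here no entropy profile is prescribed and no such condition is assumed. The logarithm follows from (\ref{micro}) and purity, and we control the distribution of the energy as well as its mean.

\section{Comments on the bulk interpretation}\label{comments}

For a theory with a gravity dual, (\ref{res1}) says that no family of asymptotically AdS states of bounded mass can approach a pair of unentangled wedges. Equation (\ref{res2}) says that the required mass grows as the boundary region that looks like the vacuum is pushed towards the edge. This makes quantitative the link proposed in \cite{CKNV} between a smooth exterior and a singular horizon.

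In AdS$_3$, the relation $c=3l/2G$ \cite{BH} turns the threshold into
\be
E_\e=\frac{l}{4\pi G\,\e}\,\ln^2\frac R\e\;.
\ee
This is of order $1/G$, so the effect is visible in the classical metric. On average over the gaps, the Schwarzian term in $\psi_\e$ is the energy density of a gas at temperature $k/2\pi$. This exceeds the Unruh temperature $1/(2\pi\e)$ at the edge of the caps by a factor $\ln(R/\e)$.

Free fermions illustrate why purity matters. Take two copies of a Majorana fermion in the vacuum, and rotate them into each other by an angle $\vartheta(\theta)$ that equals $0$ on $A_\e$ and $\pi/2$ on $B_\e$. The energy is proportional to $\int\vartheta'^2$, which can be $O(1/\e)$. Discarding the second copy leaves a mixed state with exactly the correlators (\ref{micro}). It has the scaling of (\ref{res1}), with no logarithm, because the purifying degrees of freedom are kept in the discarded copy.

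For $d\ge2$ we have proved only lower bounds. We have not constructed states that attain the area law, nor shown that $\kappa$ is of order $1/G$. We also do not know whether the exponent in (\ref{res1}) can be raised without further assumptions. Finally, the mass is an asymptotic quantity, and it does not by itself determine what replaces the horizon in the interior.

\appendix
\section{The conformal transformation}

Here we construct $f$ and prove (\ref{kval})--(\ref{hnorm}). We work on $0\le\theta\le\pi/2$ and extend by the reflections $\theta\to-\theta$ and $\theta\to\pi-\theta$. There are three regions:
\begin{itemize}
\item the \emph{plateau} $k\mu_\e\ge2$, where $w=1/k$;
\item the \emph{transition} $\frac12\le k\mu_\e\le2$, where $1/w=O(k)$ and $w^{(j)}=O(k^{j-1})$;
\item the \emph{M\"obius region} $k\mu_\e\le\frac12$, where $w=\mu_\e$.
\end{itemize}
Since $1\le|\mu_\e'|\le\sqrt2$ in the gap, both ends of the transition lie at a distance of order $1/k$ from $\theta=\e$.

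Let $m$ be the M\"obius map from $B_\e$ onto $B_{\pi/4}$ given by
\be
\tan\frac{m-\pi/2}{2}=\frac{\tan(\pi/8)}{\tan(\pi/4-\e/2)}\,\tan\frac{\theta-\pi/2}{2}\;.
\ee
It satisfies $m'\mu_\e=\mu_{\pi/4}\circ m$ near $B_\e$. Its derivatives and $1/m'$ are bounded uniformly in $\e$. We set $f=m$ for $\theta\ge\e$, and define $f$ for $\theta<\e$ by
\be\label{fdef}
\int_0^{f(\theta)}\frac{dy}{v(y)}=\int_0^\theta\frac{d\theta'}{w(\theta')}\;.
\ee

As $\theta\to\e$, the right side is $-\ln(\e-\theta)+\gamma(\e,k)+o(1)$. The three regions contribute $k\e+O(1)$, $O(1)$ and $-\ln k+O(1)$ to $\gamma$, so
\be
\gamma(\e,k)=k\e-\ln k+O(1)\;.
\ee
The slope of (\ref{fdef}) at $\theta=\e$ is $\exp[\gamma(\frac\pi4,4)-\gamma(\e,k)]$. The function $\gamma$ is continuous in $k$. It is large and negative at $k=3/\e$, and it tends to $+\infty$ with $k$. We can therefore choose $k$ so that the slope equals $m'(\e)$. For this choice $k\e=\ln k+O(1)$, which gives (\ref{kval}).

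For small $\e$, both $f$ and $m$ solve $f'=v\circ f/w$ in the part of the M\"obius region inside the gap. The integration constant of this equation is fixed by the slope at $\theta=\e$. Hence $f=m$ throughout the M\"obius region, and $f$ is a smooth diffeomorphism.

Differentiating $\phi=\ln(v\circ f/w)$ gives
\be\label{phip}
w\,\phi'=v'\circ f-w'\;.
\ee
Differentiating once more, we find
\be
w^2S_f=Q_v\circ f-Q_w\;,\qquad Q_w=ww''-\tfrac12w'^2+\tfrac12w^2+\tfrac12\;.
\ee
The quantity $Q_w$ vanishes wherever $w=\mu_\e$, and similarly for $Q_v$. Since $d\theta/w=dy/v$,
\be
\int wS_f\,d\theta=\int\frac{Q_v}{v}\,dy-\int\frac{Q_w}{w}\,d\theta\;.
\ee
The first integral is a fixed number. In the second, the transitions contribute $O(1)$. The plateaus have total length $4\e+O(1/k)$ and integrand $\frac12(k+k^{-1})$. This proves the first part of (\ref{anom}).

For the second part, $\int S_f=-\frac12\int\phi'^2+\frac12\int(f'^2-1)$. The last integral is $O(k)$, because $f'=O(k)$ and $\int f'=2\pi$. By (\ref{phip}), $\phi'=O(k)$ in the transitions, while $\phi'=O(1)$ in the M\"obius regions. These contribute $O(k)$ to $\int\phi'^2$. On the plateaus, $\phi'=k\,v'\circ f$ and $f'=k\,v\circ f$. Since $v$ has simple zeros with slope $\pm1$, we have $v'^2=1+O(v)$ in the gaps. Thus $\phi'^2=k^2+O(kf')$ on the plateaus, which integrates to $4k^2\e+O(k)$, as required.

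Finally, consider $h=f'\circ f^{-1}$. On the image of the plateaus, $h=kv$. On the image of the M\"obius regions, $h$ and its derivatives are $O(1)$. Across a transition $\phi$ changes by $O(1)$, so $f'$ and $1/f'$ stay bounded there, and its image has length $O(1/k)$. Differentiating (\ref{phip}) gives $\phi^{(j)}=O(k^j)$ there, and hence $h^{(j)}=O(k^j)$. Altogether,
\be
\|h\|_1+\|h''\|_1=O(k)\;,\qquad\|h'''\|_1=O(k^2)\;.
\ee
So $\hat h_0=O(k)$, and $|\hat h_n|\le Ck\min(n^{-2},k|n|^{-3})$ for $n\ne0$. Summing as in (\ref{wB}) gives (\ref{hnorm}).

\end{document}
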